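\documentclass[a4paper]{scrartcl}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\numberwithin{equation}{section}

\begin{document}
\title{Average characteristic polynomials and singular values of arbitrarily long products of inhomogeneous random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract} We consider products of random matrices with independent entries whose means and variances may vary freely from entry to entry and from factor to factor. The average characteristic polynomial of the squared singular values is shown to have only real zeros. If the individual variances are small, the rows are bounded in mean square, and the entries satisfy a moment and a continuity condition, then the singular values follow these zeros, uniformly in the dimension and in the number of factors. The rate is optimal up to an iterated logarithm. The proof rests on an inequality for the logarithm of a multi-affine function of independent vectors. For doubly stochastic variance profiles, which include band matrices of any diverging bandwidth, we obtain the Fuss-Catalan distribution for a fixed number of factors and Newman's triangle law for a growing number. In the latter model all Lyapunov exponents are located, on the exponential scale, up to a negative power of the bandwidth.

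\section{Introduction}

The singular values of a product of independent random matrices are well understood as long as the factors are homogeneous. Let \(X_1,\ldots,X_r\) be independent \(n\times n\) random matrices, put
\[Y=X_rX_{r-1}\cdots X_1,\]
and let \(\sigma_1\geq\ldots\geq\sigma_n\) be the singular values of \(Y\). Writing \(e_k\) for the \(k\)-th elementary symmetric function of \(\sigma_1^2,\ldots,\sigma_n^2\), the average characteristic polynomial is
\begin{equation}\label{DefP}
P(x)=\E\det(x-Y^{\ast}Y)=\sum_{k=0}^n(-1)^ka_kx^{n-k},\qquad a_k=\E e_k.
\end{equation}
For Ginibre factors with entries of variance \(1/n\) it is a multiple of \(F_n(n^rx)\), where
\begin{equation}\label{DefF}
F_n(x)=\sum_{k=0}^n\binom{n}{k}\frac{(-x)^k}{(k!)^r}
\end{equation}
(see \cite{AIK}, \cite{KZ}). Motivated by the expectation that zeros and eigenvalues behave alike, Neuschel \cite{Neuschel} derived Plancherel-Rotach formulae for these polynomials. He proved that, for fixed \(r\), their zeros follow the Fuss-Catalan distribution, which is also the limit law of the \(\sigma_i^2\) (see \cite{AGT}). For long products the numbers \(\sigma_i^{2/r}\) become uniformly distributed on \([0,1]\). This is the triangle law of Newman \cite{Newman} and Isopi and Newman \cite{IN}. It was proved for arbitrary relative growth of \(n\) and \(r\) by Hanin and Paouris \cite{HP} for Gaussian entries, and by Hanin and Jiang \cite{HJ} for identically distributed entries with a bounded density. These proofs use that a homogeneous factor expands all \(k\)-dimensional volumes by the same amount in mean square. This is no longer true for a band matrix, or for a matrix with a nonzero mean.

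Our aim is to show that the connection between singular values and zeros needs no homogeneity, and that it persists for products of any length. Let the entries of \(X_t\) be
\begin{equation}\label{Model}
m^{(t)}_{ij}+\big(s^{(t)}_{ij}\big)^{1/2}\,\xi^{(t)}_{ij},
\end{equation}
where \(m^{(t)}_{ij}\in\mathbb{C}\) and \(s^{(t)}_{ij}\geq0\) are deterministic, and the \(\xi^{(t)}_{ij}\) are independent real or complex variables with mean zero and \(\E|\xi^{(t)}_{ij}|^2=1\). Suppressing the index \(t\), we assume the following for some \(d\geq16\) and \(M\geq1\).
\begin{itemize}
\item[(A)] \(s_{ij}\leq1/d\) for all \(i,j\), and \(\sum_j(|m_{ij}|^2+s_{ij})\leq M\) for all \(i\).
\item[(B)] \(\E|\xi_{ij}|^6\leq M\), and \(\Prob\big(|\sum_ju_j\xi_{ij}-w|\leq\tau\big)\leq M\tau\) for all \(i\), all unit vectors \(u\in\mathbb{C}^n\), all \(w\in\mathbb{C}\) and all \(\tau>0\).
\end{itemize}
By \cite{RV}, the second part of (B) holds for a suitable \(M\) if the real parts of the \(\xi_{ij}\) have uniformly bounded densities and are independent of the imaginary parts. The parameter \(d\) plays the role of a bandwidth, and it may be arbitrarily small compared with \(n\) and \(r\). Since variances may vanish, the model contains sparse factors, rectangular factors (filled up with zeros), and factors of the form identity plus noise. Throughout, \(C\) and \(c\) are positive constants depending only on \(M\), and \(\log^{\pm}x=\max(\pm\log x,0)\).

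We show in Lemma \ref{Zeros} that the zeros of \(P\) are real, say \(z_1\geq\ldots\geq z_n\geq0\). The main result, Theorem \ref{Main}, states that for all \(n\), all \(r\) and all \(x>0\) we have
\begin{equation}\label{Intro1}
0\leq\sum_{i=1}^n\log(1+xz_i)-\E\sum_{i=1}^n\log(1+x\sigma_i^2)\leq C\,\frac{\log\log d}{\log d}\,\big(nr+n\log^+x\big).
\end{equation}
The factor \(\log\log d/\log d\) cannot be replaced by \(o(1/\log d)\). It is essential that (\ref{Intro1}) remains effective for \(x\) exponentially large in \(r\), because this is the scale of the singular values. In Theorem \ref{Distribution} we deduce that the numbers \(\sigma_i^{2/r}\) and \(z_i^{1/r}\) have the same asymptotic distribution as \(n,d\rightarrow\infty\), whatever the behavior of \(r\). In particular, this distribution depends on the entries only through their means and variances.

We call the model \emph{doubly stochastic} if all means vanish and all matrices \(S_t=(s^{(t)}_{ij})\) have row and column sums equal to one. In this case we show in Theorem \ref{DS} that the singular values follow the zeros of the Ginibre polynomial (\ref{DefF}), with \(d^{-c}\) in place of the logarithmic rate. This yields the Fuss-Catalan distribution and the triangle law in Theorem \ref{Laws}. For identically distributed factors, Theorem \ref{Lyapunov} locates the Lyapunov exponents \(\lambda_1\geq\ldots\geq\lambda_n\) by
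\begin{equation}\label{Intro2}
\max_{1\leq k\leq n}\left|e^{2\lambda_k}-\left(1-\frac{k}{n}\right)\right|\leq Cd^{-c}.
\end{equation}
No connectivity or mixing property of the profile is assumed.

The proof of (\ref{Intro1}) exposes the \(nr\) rows one at a time, as in Barvinok's analysis of permanent estimators \cite{Barvinok}, where each row costs a constant. For a single determinant, smaller losses were obtained for dense or expanding profiles in \cite{FRZ}, \cite{CV} and \cite{RZ}. For the eigenvalues of a single inhomogeneous matrix we refer to Han \cite{Han1}, \cite{Han2} and to the recent second moment method of Han and Song \cite{HS}. Our main step is Lemma \ref{Inequality}. A row can be expensive only if one direction in it carries a large share of the conditional expectation. Amplifying the noise in this direction hardly changes the length of the row, but it increases the expectation substantially. Since the expectation obeys an a priori upper bound, few rows can be expensive.

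\section{Auxiliary Results}

We write \(X[I,J]\) for the submatrix with rows \(I\) and columns \(J\), and \(\wedge^kX\) for the matrix of all \(k\times k\) minors of \(X\). Matrices carry the Hilbert-Schmidt norm unless stated otherwise, so that
\begin{equation}\label{Wedge}
e_k=\|\wedge^kY\|^2,\qquad\wedge^kY=(\wedge^kX_r)\cdots(\wedge^kX_1).
\end{equation}
We begin by recalling Gurvits' form of an inequality of Schrijver (see \cite{Schrijver} and \cite{Gurvits}, Theorem 2.2).

\begin{theorem}\label{SG}
Let \(A\) be a nonnegative square matrix, and let \(Q\) be a doubly stochastic matrix of the same size which vanishes wherever \(A\) does. Then, with \(0\log0=0\),
\[\log\per A\geq\sum_{i,j}\left(Q_{ij}\log\frac{A_{ij}}{Q_{ij}}+(1-Q_{ij})\log(1-Q_{ij})\right).\]
\end{theorem}

The next lemma locates the zeros. For \(r=1\) and vanishing means it is the theorem of Heilmann and Lieb \cite{HL}, and the proof uses stable polynomials in the manner of \cite{MSS}. Conditions (A) and (B) are not needed here.

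\begin{lemma}\label{Zeros}
For the model (\ref{Model}), all zeros of \(P\) are real and nonnegative.
\end{lemma}

\begin{proof}
Let \(H\) be the Hermitian matrix with \(2r\) blocks of size \(n\), labelled \(v_0,\ldots,v_{r-1}\) and \(u_1,\ldots,u_r\), which has \(X_t\) in position \((u_t,v_{t-1})\) for \(1\leq t\leq r\), has \(-I\) in position \((u_t,v_t)\) for \(1\leq t<r\), has the adjoints in the transposed positions, and vanishes elsewhere. Let \(D(y)\) be the diagonal matrix of \(2nr\) variables \(y\).

Suppose that \(y=z\) on the blocks \(v_0\) and \(u_r\), and \(y=0\) on the others. The principal submatrix of the other blocks has determinant \((-1)^{n(r-1)}\), and its Schur complement in \(D(y)+H\) is \(\left(\begin{smallmatrix}z&Y^{\ast}\\Y&z\end{smallmatrix}\right)\). Hence, under this specialization,
\begin{equation}\label{Lin}
\E\det(D(y)+H)=(-1)^{n(r-1)}P(z^2).
\end{equation}
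Each centered entry \(\eta\) occurs in \(H\) once, in a position \((p,q)\), and \(\bar{\eta}\) occurs in position \((q,p)\). As a function of \(\eta\), the determinant has the form \(A+B\eta+B'\bar{\eta}-|\eta|^2\partial_{y_p}\partial_{y_q}A\). Averaging over one entry after another gives
\[\E\det(D(y)+H)=\prod_{(p,q)}\big(1-s_{pq}\,\partial_{y_p}\partial_{y_q}\big)\det(D(y)+\E H),\]
where \(s_{pq}\) is the variance of the entry in position \((p,q)\).

The last determinant is real stable, that is, it has real coefficients and does not vanish when all variables lie in the upper half-plane. For \(s\geq0\) the operator \(1-s\partial_{y_p}\partial_{y_q}\) preserves real stability, because its symbol \(1-sw_pw_q\) is real stable (see \cite{BB}). By Hurwitz's theorem, setting variables equal to zero also preserves stability, unless the result vanishes identically. So (\ref{Lin}) shows that \(P(z^2)\neq0\) for \(\Im z>0\), which means that \(P\) has no zeros outside \([0,\infty)\).
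\end{proof}

We now estimate the cost of exposing a single row.

\begin{lemma}\label{Row}
There is a constant \(C_0\), depending only on \(M\), with the following property. Let \(\xi\in\mathbb{C}^n\) be one of the rows \((\xi^{(t)}_{ij})_j\), let \(w\) be a vector in a Hilbert space, and let \(V\) be a linear map from \(\mathbb{C}^n\) to this space with \(\|w\|^2+\tr V^{\ast}V=1\). Then \(U=\|w+V\xi\|^2\) satisfies \(\E U=1\) and
\[-\E\log U\leq C_0v,\qquad\text{where }v=\|V\|_{\mathrm{op}}^2\leq1.\]
\end{lemma}

\begin{proof}
We may assume \(v>0\). With \(Q=V^{\ast}V\) we have
\[U-1=2\Re\langle\xi,V^{\ast}w\rangle+(\xi^{\ast}Q\xi-\tr Q),\qquad|V^{\ast}w|^2\leq v,\qquad\tr Q^2\leq v.\]
The fourth moment of the linear term is at most \(Cv^2\). By \cite{BS}, Lemma B.26, we have \(\E|\xi^{\ast}Q\xi-\tr Q|^3\leq C\big((\tr Q^2)^{3/2}+\tr Q^3\big)\). Thus \(\E|U-1|^3\leq Cv^{3/2}\), and in particular \(\E(U-1)^2\leq Cv\).

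Next choose a unit vector \(h\) with \(|V^{\ast}h|^2=v\). Then \(U\geq|\langle w,h\rangle+\langle\xi,V^{\ast}h\rangle|^2\). Using Markov's inequality and (B) we obtain
\begin{equation}\label{Small}
\Prob(U\leq\tau)\leq\min\big(Cv^{3/2},\,M(\tau/v)^{1/2}\big),\qquad0<\tau\leq\tfrac12.
\end{equation}
The function \(u-1-\log u\) is bounded by \((u-1)^2\) for \(u\geq1/2\), and by \(-\log u\) for \(u<1/2\). Splitting the following integral at \(\tau=v^4\), we find
\begin{align*}
-\E\log U=\E(U-1-\log U)&\leq Cv+\int_0^1\Prob\big(U<\min(\tau,\tfrac12)\big)\frac{d\tau}{\tau}\\
&\leq Cv+2Mv^{3/2}+Cv^{3/2}\log\frac1v\leq C_0v.\qedhere
\end{align*}
\end{proof}

To state the central inequality, let \(x_1,\ldots,x_N\in\mathbb{C}^n\) be the \(N=nr\) rows of all the factors. Let \(F(x_1,\ldots,x_N)\) take values in a finite-dimensional Hilbert space and be complex affine in each \(x_l\) separately. By (\ref{Wedge}), \(F=\wedge^kY\) is an example. For \(B\subset\{1,\ldots,N\}\) and vectors \(h=(h_l)_{l\in B}\), let \(\partial^B_hF\) be the mixed derivative of \(F\) with respect to the rows \(x_l\), \(l\in B\), in the directions \(h_l\). We put \(W=\|F\|^2\), assume \(\E W>0\), and define for \(\theta>0\)
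\begin{equation}\label{DefW}
W_{\theta}=\sum_B\theta^{|B|}\sup_{|h_l|\leq1}\|\partial^B_hF\|^2,\qquad\Delta(\theta)=\log\frac{\E W_{\theta}}{\E W}.
\end{equation}
The empty set contributes \(W\), so \(\Delta(\theta)\geq0\).

\begin{lemma}\label{Inequality}
The quantity \(G=\log\E W-\E\log W\) satisfies \(0\leq G\leq C_0N\). Moreover, for all \(T>1\) and \(0<a\leq1/(2C_0)\) we have
\begin{equation}\label{Key}
G\leq2C_0\big(NT^{-a}+a\,\Delta(T/d)\big).
\end{equation}
\end{lemma}

\begin{proof}
We write \(x_l=m_l+D_l\xi_l\), where \(D_l\) is diagonal with \(\|D_l\|_{\mathrm{op}}^2\leq1/d\). Let \(R\) be a nonempty set of rows, let \(\E_R\) denote the average over these rows, and fix the other rows in such a way that \(Z=\E_RW>0\).

For \(l\in R\) we regard \(Z^{-1/2}F\) as an affine function \(w_l+V_l\xi_l\) of \(\xi_l\), with values in the Hilbert space of square integrable functions of the rows in \(R\setminus\{l\}\). Then
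\begin{equation}\label{Cond}
\E_{R\setminus\{l\}}W=Z\,\|w_l+V_l\xi_l\|^2,\qquad\|w_l\|^2+\tr V_l^{\ast}V_l=1.
\end{equation}
We claim that the numbers \(v_l=\|V_l\|_{\mathrm{op}}^2\) satisfy
\begin{equation}\label{Budget}
\sum_{l\in R}v_l\leq\frac{1}{\log T}\log\frac{\E_RW_{T/d}}{Z}.
\end{equation}

To see this, choose for each \(l\in R\) an orthonormal basis \(u_{l,1},\ldots,u_{l,n}\) of \(\mathbb{C}^n\) with \(\|V_lu_{l,1}\|^2=v_l\). Write \(\xi_l=\sum_{j=1}^n\zeta_{l,j}u_{l,j}\) and put \(\zeta_{l,0}=1\). For fixed \(l\) the variables \(\zeta_{l,0},\ldots,\zeta_{l,n}\) are orthonormal, and for different \(l\) they are independent. Therefore
\[F=\sum_{\boldsymbol{j}\in\{0,\ldots,n\}^R}F_{\boldsymbol{j}}\prod_{l\in R}\zeta_{l,j_l}\]
is an orthogonal expansion, and \(\pi(\boldsymbol{j})=\|F_{\boldsymbol{j}}\|^2/Z\) is a probability distribution. Consider under \(\pi\) the random set \(\mathcal{B}=\{l\in R:j_l=1\}\). By the choice of \(u_{l,1}\) we have \(\pi(l\in\mathcal{B})=v_l\). More generally, for \(B\subset R\) and \(h_l=D_lu_{l,1}\), the orthogonal expansion gives
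\[Z\,\pi(B\subset\mathcal{B})=\E_R\|\partial^B_hF\|^2\leq d^{-|B|}\,\E_R\sup_{|h'_l|\leq1}\|\partial^B_{h'}F\|^2.\]
Now Jensen's inequality yields
\[T^{\sum_lv_l}\leq\E_{\pi}T^{|\mathcal{B}|}=\sum_{B\subset R}(T-1)^{|B|}\,\pi(B\subset\mathcal{B})\leq\frac{\E_RW_{T/d}}{Z},\]
which is (\ref{Budget}).

Next we expose the rows in a uniformly random order which is independent of their values. Let \(Z_j\) be the conditional expectation of \(W\) given the labels and values of the first \(j\) rows, so that \(Z_0=\E W\) and \(Z_N=W\). Let \(R\) be the set of the \(N-j\) remaining rows. By (\ref{Cond}), Lemma \ref{Row} and induction, every \(Z_j\) is almost surely positive with integrable logarithm, and
\[\E\log Z_j-\E\log Z_{j+1}\leq C_0\,\E\bigg[\frac{1}{N-j}\sum_{l\in R}v_l\bigg].\]
As \(v_l\leq1\), this already gives \(G\leq C_0N\), while \(G\geq0\) is Jensen's inequality.

We also have \(\E\log Z_j\geq\E\log W\) and \(\E\log\E_RW_{T/d}\leq\log\E W_{T/d}\). Hence (\ref{Budget}) implies
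\[\E\sum_{l\in R}v_l\leq K,\qquad\text{where }K=\frac{\Delta(T/d)+G}{\log T}.\]
Summing over \(j\), we obtain for every \(\varepsilon\in(0,1)\)
\[G\leq C_0\sum_{m=1}^N\min\Big(1,\frac{K}{m}\Big)\leq C_0\int_0^N\min\Big(1,\frac{K}{u}\Big)du\leq C_0\Big(\varepsilon N+K\log\frac1\varepsilon\Big).\]
For \(\varepsilon=T^{-a}\) this reads \(G\leq C_0NT^{-a}+C_0a(\Delta(T/d)+G)\). Since \(C_0a\leq1/2\), we arrive at (\ref{Key}).
\end{proof}

The last two lemmas serve to evaluate the averages in the doubly stochastic case. They involve the concave function
\[f(p)=\int_0^p\log(1-y)\,dy=-p-(1-p)\log(1-p),\qquad0\leq p\leq1.\]
The first of them adapts Radhakrishnan's entropy proof of Bregman's theorem \cite{Rad}, with random times as in \cite{LL}.

\begin{lemma}\label{Entropy}
Let \(S\) be a nonnegative \(n\times n\) matrix with column sums one and entries at most \(1/d\). Then for every set \(J\) of \(k\) columns we have
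\[\sum_{|I|=k}\per S[I,J]\leq\exp\left\{nf\Big(\frac kn\Big)+\frac{k\log d}{d-1}\right\}.\]
\end{lemma}

\begin{proof}
Denote the sum by \(\Xi\) and assume \(\Xi>0\). Let \(\omega:J\rightarrow\{1,\ldots,n\}\) be a random injection with probabilities \(\Xi^{-1}\prod_js_{\omega(j)j}\). Its Shannon entropy \(\mathcal{H}(\omega)\) satisfies
\[\log\Xi=\mathcal{H}(\omega)+\E\sum_j\log s_{\omega(j)j}.\]
Put \(p_{ij}=\Prob(\omega(j)=i)\) and \(p_i=\sum_jp_{ij}\), so that \(p_i\leq1\) and \(\sum_ip_i=k\). Let \(\tau_j\), \(j\in J\), be uniform on \([0,1]\) and independent of each other and of \(\omega\). Let \(A_j\) be the set of all \(i\) which are not of the form \(\omega(j')\) with \(\tau_{j'}<\tau_j\).

We expand \(\mathcal{H}(\omega)\) by the chain rule in the order of the times \(\tau_j\). For a random element of a finite set with given weights, the entropy plus the expected logarithm of the weight is at most the logarithm of the total weight. Applying this to \(\omega(j)\in A_j\), with the weights \(s_{ij}/(1-\tau_jp_i)\), gives
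\begin{equation}\label{Chain}
\log\Xi\leq\sum_{j\in J}\E\log(1-\tau_jp_{\omega(j)})+\sum_{j\in J}\E\log\sum_{i\in A_j}\frac{s_{ij}}{1-\tau_jp_i}.
\end{equation}
The first sum equals \(\sum_ip_i\int_0^1\log(1-\tau p_i)\,d\tau=\sum_if(p_i)\), which is at most \(nf(k/n)\) by concavity.

Given \(\tau_j=\tau\), the probability of \(i\in A_j\) is \(1-\tau(p_i-p_{ij})\). So the conditional expectation of the innermost sum in (\ref{Chain}) equals
\[1+\sum_i\frac{\tau s_{ij}p_{ij}}{1-\tau p_i}\leq1+\frac{\tau}{d(1-\tau)}.\]
The lemma now follows from Jensen's inequality and
\[\int_0^1\log\Big(1+\frac{\tau}{d(1-\tau)}\Big)d\tau=\frac{\log d}{d-1}.\qedhere\]
\end{proof}

\begin{lemma}\label{Averages}
Let the model be doubly stochastic, let \(0\leq k\leq n\), and put
\[\Phi_k=\log\binom nk+nr\,f\Big(\frac kn\Big).\]
Then, with \(W_{\theta}\) formed from \(F=\wedge^kY\), we have
\begin{equation}\label{Av}
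|\log a_k-\Phi_k|\leq Cnr\,\frac{\log d}{d},\qquad\log\E W_{\theta}\leq\Phi_k+Cnr\Big(\frac{\log d}{d}+\theta^{1/3}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Note that \(n\geq d\), so that \(2+\log(n+1)\leq Cn\log d/d\). As the entries are independent and centered, different minors of \(X_t\) are orthogonal, and \(\E|\det X_t[I,J]|^2=\per S_t[I,J]\). By (\ref{Wedge}) this gives
\begin{equation}\label{Paths}
a_k=\sum_{|J_0|=\ldots=|J_r|=k}\ \prod_{t=1}^r\per S_t[J_t,J_{t-1}].
\end{equation}
Summing over \(J_r,\ldots,J_1\) in turn with Lemma \ref{Entropy}, we obtain the upper bound for \(a_k\).

For the lower bound we write (\ref{Paths}) as a permanent, using dummy vertices as in \cite{Gurvits}, Section 5. We may assume \(k\geq1\). Consider a bipartite graph with left vertices \((t,i)^+\) for \(0\leq t<r\), right vertices \((t,i)^-\) for \(1\leq t\leq r\), and \(n-k\) dummy vertices on each side. With \(\kappa=k/n\), we assign the following weights \(A\) and \(Q\).
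\begin{itemize}
\item The edge from \((t-1,j)^+\) to \((t,i)^-\) has \(A=s^{(t)}_{ij}\) and \(Q=\kappa s^{(t)}_{ij}\).
\item For \(0<t<r\), the edge from \((t,i)^+\) to \((t,i)^-\) has \(A=1\) and \(Q=1-\kappa\).
\item All edges from the vertices \((0,j)^+\) to the right dummies, and from the left dummies to the vertices \((r,i)^-\), have \(A=1\) and \(Q=1/n\).
\end{itemize}
A perfect matching consists of \(k\) disjoint paths through the layers and an assignment of the dummies, so \(\per A=a_k((n-k)!)^2\). The matrix \(Q\) is doubly stochastic. We apply Theorem \ref{SG}, using \((1-Q)\log(1-Q)\geq-Q\) on the edges of the first and third kind, and find
\begin{align*}
\log\per A\geq{}&nr(-\kappa\log\kappa-\kappa)+n(r-1)\big(\kappa\log\kappa-(1-\kappa)\log(1-\kappa)\big)\\
&+2(n-k)(\log n-1).
\end{align*}
With \(m!\leq e\sqrt{m}\,(m/e)^m\) for \(m\geq1\), this becomes
\[\log a_k\geq-n\big(\kappa\log\kappa+(1-\kappa)\log(1-\kappa)\big)+nrf(\kappa)-2-\log n\geq\Phi_k-2-\log n.\]

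It remains to bound \(\E W_{\theta}\). A set \(B\) of rows is a tuple \((B_1,\ldots,B_r)\) of subsets of \(\{1,\ldots,n\}\). Let \(H_t\) be the \(|B_t|\times n\) matrix whose rows are the directions \(h_l\) belonging to \(B_t\), and let \(H_t[B'_t]\) be its submatrix with columns \(B'_t\). Laplace expansion along the differentiated rows shows that
\[\partial^B_hF=\sum_{B'}\Big(\prod_{t=1}^r\det H_t[B'_t]\Big)\,\Gamma_r\cdots\Gamma_1,\]
where \(B'\) runs through the tuples with \(|B'_t|=|B_t|\). Here \(\Gamma_t\) does not depend on \(h\). Its \((I,J)\) entry is \(\pm\det X_t[I\setminus B_t,J\setminus B'_t]\) if \(B_t\subset I\) and \(B'_t\subset J\), and it is zero otherwise.

By the Cauchy-Binet formula and Hadamard's inequality, \(\sum_{B'_t}|\det H_t[B'_t]|^2\leq1\) whenever all \(|h_l|\leq1\). So the Cauchy-Schwarz inequality gives
\[W_{\theta}\leq\sum_{B,B'}\theta^{|B|}\,\|\Gamma_r\cdots\Gamma_1\|^2.\]
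The entries of each \(\Gamma_t\) are again orthogonal. We take expectations as in (\ref{Paths}), and sum over \((J_t,B_t,B'_t)\) for \(t=r,\ldots,1\) in turn. Lemma \ref{Entropy} then yields
\[\E W_{\theta}\leq\binom nk\left(\sum_{b=0}^k\theta^b\binom nb\binom kb\exp\left\{nf\Big(\frac{k-b}{n}\Big)+\frac{n\log d}{d-1}\right\}\right)^r.\]
For \(b\geq1\), both binomial coefficients in the sum are at most \((en/b)^b\), and
\[nf\Big(\frac{k-b}{n}\Big)-nf\Big(\frac kn\Big)\leq\int_0^b\log\frac nu\,du=b\log\frac{en}{b}.\]
Since \(\theta^b(en/b)^{3b}\leq\exp(3n\theta^{1/3})\), and since the sum has at most \(n+1\) terms, the second bound in (\ref{Av}) follows.
\end{proof}

\section{Main Results}

We first compare the singular values with the zeros in the general model. We abbreviate
\[\delta(d)=\frac{\log\log d}{\log d}.\]

\begin{theorem}[Singular values and zeros]\label{Main}
Assume (A) and (B), and let \(n\) and \(r\) be arbitrary. For all \(x>0\) we have
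\begin{equation}\label{M1}
0\leq\sum_{i=1}^n\log(1+xz_i)-\E\sum_{i=1}^n\log(1+x\sigma_i^2)\leq C\delta(d)\big(nr+n\log^+x\big).
\end{equation}
Moreover, for all \(k\) with \(a_k>0\) we have
\begin{equation}\label{M2}
0\leq\log a_k-\E\log e_k\leq C\delta(d)\big(nr+\log^-a_k\big)
\end{equation}
and
\begin{equation}\label{M3}
\E\bigg|\sum_{i=1}^k\log\frac{\sigma_i^2}{z_i}\bigg|\leq C\delta(d)\big(nr+\log^-a_k\big)+\log\binom nk+2.
\end{equation}
\end{theorem}

\begin{proof}
For (\ref{M2}) we apply Lemma \ref{Inequality} to \(F=\wedge^kY\). For (\ref{M1}) we apply it to the direct sum of the matrices \(x^{k/2}\wedge^kY\), \(0\leq k\leq n\), for which
\[W=\det(1+xY^{\ast}Y),\qquad\E W=\prod_{i=1}^n(1+xz_i)\geq1.\]
By submultiplicativity of the norm and Hadamard's inequality,
\begin{equation}\label{Had}
\sum_{k=0}^n\|\wedge^kY\|^2\leq\prod_{t=1}^r\sum_{k=0}^n\|\wedge^kX_t\|^2=\prod_{t=1}^r\det(1+X_tX_t^{\ast})\leq\prod_{l=1}^N(1+|x_l|^2).
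\end{equation}
Thus \(W\leq\gamma\prod_l(1+|x_l|^2)\) for all values of the rows, where \(\gamma=1\) in the case of (\ref{M2}) and \(\gamma=\max(1,x)^n\) in the case of (\ref{M1}).

Let \(|h_l|\leq1\), and replace \(x_l\) by \(x_l\pm h_l\) for \(l\in B\), with independent random signs. Then \(\partial^B_hF\) is one of the coefficients in the orthogonal expansion of \(F\) in these signs. Averaging the last bound over the signs, we obtain
\[\|\partial^B_hF\|^2\leq\gamma\prod_{l=1}^N(2+|x_l|^2).\]
By independence and (A) it follows that \(\E W_1\leq\gamma(4+2M)^N\), that is,
\[\Delta(1)\leq N\log(4+2M)+\log\gamma-\log\E W.\]
If \(\delta(d)\leq1/(2C_0)\), we use (\ref{Key}) with \(T=d\) and \(a=\delta(d)\). Then \(T^{-a}=1/\log d\leq\delta(d)\), and (\ref{M1}) and (\ref{M2}) follow. Otherwise they follow from \(G\leq C_0N\).

Finally, we have \(|\log u|=2\log^+u-\log u\leq2u-\log u\) for \(u>0\). Taking \(u=W/\E W\) gives
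\begin{equation}\label{L1}
\E|\log W-\log\E W|\leq G+2.
\end{equation}
Both \(e_k/(\sigma_1^2\cdots\sigma_k^2)\) and \(a_k/(z_1\cdots z_k)\) lie between \(1\) and \(\binom nk\). Together with (\ref{M2}) and (\ref{L1}) this proves (\ref{M3}).
\end{proof}

\begin{remark}
The rate is optimal up to the factor \(\log\log d\). Let \(r=\lceil\log d\rceil\), let \(X_1\) be diagonal with centered complex Gaussian entries of variance \(1/d\), and let the other factors be identity matrices. Then \(\log^-a_n\leq nr\), while \(\log a_n-\E\log e_n\) equals \(n\) times Euler's constant, which is of order \(nr/\log d\). The choice \(x=d^2\) shows the same for (\ref{M1}).

Some continuity assumption as in (B) is necessary for uniformity in \(r\). If the factors are identically distributed and every entry vanishes with positive probability, then almost surely \(Y=0\) for all large \(r\), whereas \(a_1=n\) in the doubly stochastic model.
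\end{remark}

\begin{remark}
The quantities in Theorem \ref{Main} are also exponentially concentrated. Let \(U_l=W/\E_{\{l\}}W\). Given the other rows, (\ref{Small}) implies \(\Prob(U_l\leq\tau)\leq C\tau^{3/8}\), and hence \(\E_{\{l\}}\exp(|\log U_l|/4)\leq C\). The increments of the Doob martingale of \(\log W\) are conditional expectations of \(\log U_l-\E_{\{l\}}\log U_l\). They therefore have uniformly bounded conditional exponential moments, and Bernstein's inequality for martingales gives
\[\Prob\big(|\log W-\E\log W|\geq\varepsilon nr\big)\leq2e^{-c\varepsilon^2nr},\qquad0<\varepsilon\leq1.\]
\end{remark}

Theorem \ref{Main} identifies the asymptotic distribution of the singular values with that of the zeros.

\begin{theorem}[Asymptotic distribution]\label{Distribution}
Consider any sequence of models satisfying (A) and (B) with a fixed \(M\), along which \(n\rightarrow\infty\) and \(d\rightarrow\infty\), while \(r\) varies arbitrarily. Then for every bounded continuous function \(\varphi\) on \([0,\infty)\) we have
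\[\E\bigg|\frac1n\sum_{i=1}^n\varphi\big(\sigma_i^{2/r}\big)-\frac1n\sum_{i=1}^n\varphi\big(z_i^{1/r}\big)\bigg|\rightarrow0.\]
\end{theorem}

\begin{proof}
For nonnegative numbers \(y=(y_1,\ldots,y_n)\) and \(u\in\mathbb{R}\), we define
\[L_y(u)=\frac{1}{nr}\sum_{i=1}^n\log(1+e^{-ru}y_i).\]
We also let \(\mu_y\) be the measure on \(\mathbb{R}\) with mass \(1/n\) at \(\frac1r\log y_i\) for each \(y_i>0\). By (\ref{M1}) and (\ref{L1}),
\begin{equation}\label{Pot}
\E|L_{\sigma^2}(u)-L_z(u)|\rightarrow0\qquad\text{locally uniformly in }u.
\end{equation}
For smooth \(\chi\) with compact support, two integrations by parts give
\begin{equation}\label{Smooth}
\int\chi''(u)L_y(u)\,du=\int(\chi\ast\ell_r)\,d\mu_y,\qquad\ell_r(u)=\frac{re^{ru}}{(1+e^{ru})^2}.
\end{equation}
Hence \(\int(\chi\ast\ell_r)\,d(\mu_{\sigma^2}-\mu_z)\rightarrow0\) in mean.

Passing to subsequences, we may assume that \(r\rightarrow\infty\) or that \(r\) is constant. In the first case \(\chi\ast\ell_r\rightarrow\chi\) uniformly. In the second case the functions \(\chi\ast\ell_r\) are dense in \(C_0(\mathbb{R})\), because the Fourier transform of the logistic density \(\ell_r\) has no zeros. In both cases the assertion follows for all \(\varphi\) vanishing at \(0\) and at \(\infty\).

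The assertion is trivial for constant \(\varphi\), so it only remains to check tightness at infinity. For \(u>0\) we have \(\mu_y((u,\infty))\leq L_y(0)/u\), and (\ref{Had}) shows that \(\E L_{\sigma^2}(0)\leq L_z(0)\leq\log(1+M)\).
\end{proof}

For doubly stochastic profiles the dependence on the profile disappears, and the rate becomes polynomial. Let \(\tilde{z}_1,\ldots,\tilde{z}_n\) denote the zeros of \(F_n(n^rx)\), with \(F_n\) as in (\ref{DefF}).

\begin{theorem}[Doubly stochastic profiles]\label{DS}
Let the model be doubly stochastic and satisfy (A) and (B). Then for all \(n\), all \(r\) and \(0\leq k\leq n\) we have
\begin{equation}\label{D1}
\left|\E\log e_k-\log\binom nk-nr\,f\Big(\frac kn\Big)\right|\leq Cnr\,d^{-c},
\end{equation}
and for all \(x>0\) we have
\begin{equation}\label{D2}
\E\bigg|\sum_{i=1}^n\log(1+x\sigma_i^2)-\sum_{i=1}^n\log(1+x\tilde{z}_i)\bigg|\leq Cnr\,d^{-c}.
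\end{equation}
\end{theorem}

\begin{proof}
For \(F=\wedge^kY\), Lemma \ref{Averages} gives \(\Delta(d^{-1/2})\leq Cnr\,d^{-1/6}\). We apply (\ref{Key}) with \(T=d^{1/2}\) and \(a=1/(2C_0)\) and obtain
\begin{equation}\label{D3}
0\leq\log a_k-\E\log e_k\leq Cnr\,d^{-c}.
\end{equation}
Together with (\ref{Av}) this proves (\ref{D1}).

Now let \(W=\sum_kx^ke_k\). Choosing \(k\) such that \(x^ka_k\) is maximal, we see from (\ref{D3}) that
\[\E\log W\geq\E\log(x^ke_k)\geq\log\E W-\log(n+1)-Cnr\,d^{-c}.\]
By (\ref{L1}) and \(n\geq d\) it follows that \(\E|\log W-\log\E W|\leq Cnr\,d^{-c}\).

The constant profile \(s_{ij}=1/n\) is itself doubly stochastic with entries at most \(1/d\). For this profile (\ref{Paths}) gives the coefficients
\[\tilde{a}_k=\binom nk\left(\frac{n!}{(n-k)!\,n^k}\right)^r,\]
which are the elementary symmetric functions of \(\tilde{z}_1,\ldots,\tilde{z}_n\). Applying (\ref{Av}) to both profiles, we get \(|\log a_k-\log\tilde{a}_k|\leq Cnr\log d/d\) for all \(k\). The same bound then holds for the difference of \(\log\E W\) and \(\sum_i\log(1+x\tilde{z}_i)\), and (\ref{D2}) follows.
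\end{proof}

\begin{theorem}[Fuss-Catalan distribution and triangle law]\label{Laws}
Consider any sequence of doubly stochastic models satisfying (A) and (B) with a fixed \(M\), along which \(d\rightarrow\infty\).
\begin{itemize}
\item[(i)] If \(r\) is fixed, then the empirical distribution of the \(\sigma_i^2\) converges weakly in probability to the Fuss-Catalan distribution of order \(r\).
\item[(ii)] If \(r\rightarrow\infty\) at any rate, then the empirical distribution of the \(\sigma_i^{2/r}\) converges weakly in probability to the uniform distribution on \([0,1]\).
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{D2}), the relation (\ref{Pot}) holds with \(\tilde{z}\) in place of \(z\), and therefore so does the conclusion of Theorem \ref{Distribution}. For fixed \(r\), the empirical distribution of the \(\tilde{z}_i\) converges to the Fuss-Catalan distribution by \cite{Neuschel}, Theorem 3.2. This proves (i).

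If \(r\rightarrow\infty\), then (\ref{Av}) shows that, locally uniformly in \(u\),
\[L_{\tilde{z}}(u)=\frac{1}{nr}\log\sum_{k=0}^n\tilde{a}_ke^{-ruk}\rightarrow\max_{0\leq\kappa\leq1}\big(f(\kappa)-\kappa u\big)=\int_0^1\max(\log y-u,0)\,dy.\]
Indeed, the last two expressions equal \(e^u-1-u\) for \(u\leq0\) and vanish for \(u\geq0\). By (\ref{Smooth}) we obtain \(\int\chi\,d\mu_{\tilde{z}}\rightarrow\int_0^1\chi(\log y)\,dy\) for all smooth \(\chi\) with compact support. As the limit is a probability measure, (ii) follows.
\end{proof}

Finally, let \(X_1,X_2,\ldots\) be independent copies of one matrix \(X\) of fixed size \(n\). By \cite{FK} and (\ref{Wedge}), the Lyapunov exponents \(\lambda_1\geq\ldots\geq\lambda_n\) are given by
\[2(\lambda_1+\ldots+\lambda_k)=\lim_{r\rightarrow\infty}\frac1r\,\E\log e_k.\]
Let \(\Lambda_k\) be the spectral radius of the matrix \(\E\big[\wedge^kX\otimes\overline{\wedge^kX}\big]\). This matrix depends only on the means and variances of the entries of \(X\).

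\begin{theorem}[Lyapunov exponents]\label{Lyapunov}
Assume (A) and (B). For every \(k\) with \(\Lambda_k>0\) we have
\begin{equation}\label{Ly1}
0\leq\log\Lambda_k-2(\lambda_1+\ldots+\lambda_k)\leq C\delta(d)\big(n+\log^-\Lambda_k\big).
\end{equation}
If the model is doubly stochastic, then
\begin{equation}\label{Ly2}
\left|e^{2\lambda_k}-\Big(1-\frac kn\Big)\right|\leq Cd^{-c},\qquad1\leq k\leq n.
\end{equation}
\end{theorem}

\begin{proof}
We have \(a_k=\tr\mathcal{T}^r(I)\) for the positive map \(\mathcal{T}(\rho)=\E[(\wedge^kX)\rho(\wedge^kX)^{\ast}]\), whose spectral radius is \(\Lambda_k\). Hence \(a_k^{1/r}\rightarrow\Lambda_k\). Dividing (\ref{M2}) by \(r\) and letting \(r\rightarrow\infty\) gives (\ref{Ly1}).

In the doubly stochastic case, (\ref{D1}) gives in the same way
\[\big|2(\lambda_1+\ldots+\lambda_k)-nf(k/n)\big|\leq\varepsilon n,\qquad0\leq k\leq n,\]
with \(\varepsilon=Cd^{-c}\). Moreover, \(\lambda_1\leq0\) because \(a_1=n\). We may assume \(1/d\leq\varepsilon\leq1\), and we put \(b=\lceil\sqrt{\varepsilon}\,n\rceil\leq2\sqrt{\varepsilon}\,n\). Compare \(\lambda_k\) with the averages of \(\lambda_{k-b+1},\ldots,\lambda_k\) and of \(\lambda_{k+1},\ldots,\lambda_{k+b}\). Since \(f'(p)=\log(1-p)\) is decreasing, we obtain
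\[\Big(1-\frac{k+b}{n}\Big)e^{-2\sqrt{\varepsilon}}\leq e^{2\lambda_k}\leq\Big(1-\frac{k-b}{n}\Big)e^{2\sqrt{\varepsilon}}.\]
Here the lower bound is trivial if \(k+b\geq n\), and the upper bound follows from \(\lambda_1\leq0\) if \(k<b\). This proves (\ref{Ly2}).
\end{proof}

\begin{remark}
We have not tried to optimize the exponent \(c\). For identically distributed entries, the estimates in \cite{HJ} are sharper and require only four moments. Our results concern the global distribution of the singular values, and they make no assertion about local statistics.
\end{remark}

\end{document}
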